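\documentclass{amsart}
\usepackage{amsmath,amssymb,times,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sublemma}{}[thm]
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\co}{co}
\newcommand{\del}{\setminus}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}

\title[Binary-natural and ternary-natural polymatroids]{The excluded
  minors for the polymatroids whose natural matroids are binary or
  ternary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin and Long found the excluded minors for the class of
  $2$-polymatroids whose natural matroids are binary. We remove the
  bound on the ranks of the elements, and we solve the same problem,
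  again for all integer polymatroids, with ternary in place of binary.
  Among $2$-polymatroids, the ternary list consists of two infinite
  sequences, coming from free spikes and free swirls, and $47$ other
  polymatroids. Our theorems apply to every minor-closed class of
  ternary matroids whose excluded minors are $3$-connected and have at
  least four elements. We also extend the theorem of Bonin and Long on
  excluding $M(K_4)$ to all integer polymatroids and to all
  $3$-connected binary matroids with at least four elements.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, a \emph{polymatroid} on a finite set $E$ is a function
$\rho:2^E\to\mathbb{Z}$ such that
\begin{enumerate}
\item $\rho(\emptyset)=0$,
\item $\rho(A)\leq\rho(B)$ whenever $A\subseteq B\subseteq E$, and
\item $\rho(A\cup B)+\rho(A\cap B)\leq\rho(A)+\rho(B)$ whenever
  $A,B\subseteq E$.
\end{enumerate}
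It is a \emph{$k$-polymatroid} when no element has rank above $k$; the
case $k=1$ gives matroids. Elements of ranks $0$, $1$, and $2$ are
\emph{loops}, \emph{points}, and \emph{lines}. Trading each element
$e$ for $\rho(e)$ points in general position in $e$ produces the
\emph{natural matroid} $M_\rho$. For a minor-closed class $\cC$ of
matroids, let $\cC'$ consist of the polymatroids $\rho$ with
$M_\rho\in\cC$, and let $\cC'_k$ consist of the $k$-polymatroids in
$\cC'$. Both classes are minor closed.

Bonin and Long \cite{BL} began the study of their excluded minors.
Their main theorem treats $\cC'_2$ when $\cC$ is the class of binary
matroids: the excluded minors are the terms of one infinite sequence
and eight other polymatroids. They also treat $\cC'_2$ for matroids
with no $M(K_4)$-minor and for series-parallel matroids. Young
\cite{Young1} solved the binary problem for all $k\geq3$ for a
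different class, in which each element is replaced by $k$ points
regardless of its rank, and she proved finiteness results for other
classes of that type in \cite{Young2}. The binary problem for
$\cC'_k$ with $k\geq 3$ is raised in the introduction to
\cite{Young2}. We know of no earlier solution to it, nor to the
ternary problem for $\cC'_k$ for any $k\geq2$.

We solve both problems for the whole class $\cC'$. This covers every
$k$, since the excluded minors for $\cC'_k$ within the class of
$k$-polymatroids are the excluded minors for $\cC'$ that are
$k$-polymatroids. The answers are expressed through \emph{translates},
that is, polymatroids $A\mapsto\rho(A)+\sum_{e\in A}w(e)$ with $w$
nonnegative and integer-valued. Theorem \ref{thm:binary} gives the
binary list, as well as the lists for regular, graphic, cographic, and
series-parallel matroids. Our main result, Theorem \ref{thm:ternary},
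gives the ternary list. That list has features with no binary
counterpart, among them a second infinite sequence of
$2$-polymatroids and a polymatroid whose natural matroid is the
V\'amos matroid. Finally, Theorem \ref{thm:exbinary} shows that if $N$
is a $3$-connected binary matroid with at least four elements, then
$M_\rho$ has an $N$-minor exactly when some minor of $\rho$ is a
translate of $N$. Each of the three characterizations in \cite{BL} is
a special case of these results, and none of them is used in our
proofs.

Section \ref{sec:background} collects the results that we quote, and
Section \ref{sec:classes} defines the classes and polymatroids that
appear in the theorems. In Section \ref{sec:clones} we study how
clones interact with connectivity. In Section \ref{sec:translation} we
show that, up to translation, an excluded minor has a $3$-connected
natural matroid. The three theorems are proved in Sections
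\ref{sec:binary}, \ref{sec:ternary}, and \ref{sec:exbinary}.

\section{Background}\label{sec:background}

For matroid terminology, see Oxley \cite{Oxley}. We identify a matroid
with its rank function, and we list excluded minors up to isomorphism.

\subsection{Minors and connectivity}
Let $\rho$ be a polymatroid on $E$. For $B\subseteq E$, the
\emph{deletion} $\rho_{\del B}$ and the \emph{contraction} $\rho_{/B}$
are given on subsets $A$ of $E-B$ by $\rho_{\del B}(A)=\rho(A)$ and
$\rho_{/B}(A)=\rho(A\cup B)-\rho(B)$. \emph{Minors} come from
combining these operations. For disjoint sets $A,B\subseteq E$, put
$$\sqcap(A,B)=\rho(A)+\rho(B)-\rho(A\cup B)
\qquad\text{and}\qquad \lambda_\rho(A)=\sqcap(A,E-A).$$
We call $\lambda_\rho(A)$ the \emph{connectivity} of $A$. By
submodularity, $\sqcap$ is nonnegative and is nondecreasing in each
argument. Elements $e$ and $f$ are \emph{skew} if $\sqcap(e,f)=0$, and
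lines $e$ and $f$ are \emph{coplanar} if $\sqcap(e,f)=1$. For
$f\notin A$,
\begin{equation}\label{eq:lambda}
  \lambda_{\rho_{\del f}}(A)=\sqcap(A,E-(A\cup f))
  \qquad\text{and}\qquad
  \lambda_{\rho_{/f}}(A)=\lambda_\rho(A)-\sqcap(A,f).
\end{equation}
It follows that $\lambda_\sigma(A\cap E')\leq\lambda_\rho(A)$ whenever
$\sigma$ is a minor of $\rho$ on $E'$. We call an element $e$
\emph{wide} if $\lambda_\rho(e)\geq2$, and \emph{narrow} otherwise.
Since $\lambda_\rho(e)\leq\rho(e)$, points are narrow.

\subsection{The natural matroid}
Two elements of a matroid are \emph{clones} if transposing them is an
automorphism. They are then clones in the dual and in every minor that
contains both, and every circuit that contains one of them spans the
other.

Take pairwise disjoint sets $X_e$, for $e\in E$, with $|X_e|=\rho(e)$.
We call them \emph{blocks}, and we write $X_A=\bigcup_{e\in A}X_e$.
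The natural matroid $M_\rho$ has ground set $X_E$ and rank function
$r(X)=\min\{\rho(A)+|X-X_A|:A\subseteq E\}$. We use it through the
following facts from \cite[Section 2]{BCF}.

\begin{lemma}\label{lem:natural}
  A matroid $M$ on $X_E$ equals $M_\rho$ exactly when any two elements
  of a common block are clones and $r_M(X_A)=\rho(A)$ for all
  $A\subseteq E$. For $e\in E$, we have
  $M_{\rho_{\del e}}=M_\rho\del X_e$, while $M_{\rho_{/e}}$ is the
  restriction of $M_\rho/X_e$ to any set that has exactly
  $\rho_{/e}(f)$ elements in $X_f$ for each $f\neq e$.
\end{lemma}

In particular, $\lambda_\rho(A)=\lambda_{M_\rho}(X_A)$. Blocks are
independent, and $\lambda(X)=r(X)+r^*(X)-|X|$ in any matroid, so
\begin{equation}\label{eq:corank}
  r^*_{M_\rho}(X_e)=\lambda_\rho(e).
\end{equation}

\subsection{$3$-connected matroids}
Besides standard facts about $2$-sums, we need three results. The
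first is Bixby's lemma \cite[Lemma 8.7.3]{Oxley}, the second is a form
of Seymour's splitter theorem \cite{Splitter}, and the third is due to
Oxley \cite{Oxley87}.

\begin{lemma}\label{lem:bixby}
  If $f$ is an element of a $3$-connected matroid $M$, then
  $\si(M/f)$ or $\co(M\del f)$ is $3$-connected.
\end{lemma}

\begin{thm}\label{thm:splitter}
  Let $N$ be a $3$-connected proper minor of a $3$-connected matroid
  $M$, with $|E(N)|\geq4$. Assume that $N$ is not a whirl and that, if
  $N$ is a wheel, then $M$ has no larger wheel as a minor. Then $M$
  has a $3$-connected minor $M_1$ with an element $x$ such that
  $M_1\del x$ or $M_1/x$ is isomorphic to $N$.
\end{thm}

\begin{thm}\label{thm:rounded}
  If $M$ is $3$-connected and has rank and corank at least three, then
  any three elements of $M$ lie in a minor isomorphic to $M(K_4)$,
  $\mathcal{W}^3$, $Q_6$, $P_6$, or $U_{3,6}$.
\end{thm}

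All that we use about these five matroids is that they are
$3$-connected and have rank three and six elements.

\section{The classes and polymatroids that we consider}\label{sec:classes}

Call a minor-closed class of matroids \emph{admissible} if each of its
excluded minors is $3$-connected and has at least four elements. An
admissible class is closed under direct sums, $2$-sums, and series and
parallel extensions, and it contains all uniform matroids of rank or
corank at most one. The classes of binary, ternary, regular, graphic,
cographic, and series-parallel matroids are admissible. So is the
class $\cU$ of matroids with no minor isomorphic to $U_{2,5}$ or
$U_{3,5}$. This class is closed under duality and contains all ternary
matroids. A polymatroid $\rho$ is \emph{binary-natural} if $M_\rho$ is
binary, and \emph{ternary-natural} if $M_\rho$ is ternary.

Our lists are built from the following polymatroids.
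\begin{itemize}
\item For positive integers $a_1,\ldots,a_n\leq r$, the polymatroid
  $U_r(a_1,\ldots,a_n)$ on $\{1,\ldots,n\}$ has
  $\rho(A)=\min\{r,\sum_{i\in A}a_i\}$. If $s=a_1+\cdots+a_n\geq r$,
  its natural matroid is $U_{r,s}$.
\item $L_2=U_2(2,1,1)$ is a line carrying two points, and
  $D_m=U_m(m,m)$ is a pair of parallel elements of rank $m$.
\item For $n\geq3$, the polymatroid $S_n$ has $n$ elements and rank
  $n$, and $\rho(A)=|A|+1$ for each nonempty proper subset $A$. Its
  natural matroid is the tipless free spike.
\item For $n\geq4$, the elements of $C_n$ are the edges of an
  $n$-cycle, and $\rho(A)$ counts the vertices that meet $A$. For a
  proper subset $A$, this is $|A|$ plus the number of maximal arcs in
  $A$. The natural matroid is the free swirl.
\item $V$ has four lines in rank $4$. Any three of them have rank $4$,
  one pair is skew, and the other five pairs are coplanar. Its natural
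  matroid is the V\'amos matroid.
\end{itemize}
The names $L_2$ and $S_n$ are from \cite{BL}, where $D_2$ is called
$S_2$.

\section{Clones and connectivity}\label{sec:clones}

We first show that wide elements force uniform minors.

\begin{lemma}\label{lem:wide}
  If $e$ is a wide element of $\rho$ and $\rho(e)=m$, then $M_\rho$
  has a $U_{m,m+2}$-minor. Thus, a binary-natural polymatroid has no
  wide elements, and each wide element of a polymatroid in $\cU'$ is a
  line.
\end{lemma}

\begin{proof}
  Extend $X_e$ to a basis $X_e\cup I$ of $M_\rho$, with
  $I\cap X_e=\emptyset$. In $M_\rho/I$, the set $X_e$ is a basis and
  its complement has rank $\rho(E-e)-(\rho(E)-m)=\lambda_\rho(e)\geq2$.
  Restrict $M_\rho/I$ to the union of $X_e$ and an independent pair
  outside $X_e$. Each circuit of this restriction meets $X_e$, so it
  spans $X_e$. Hence the restriction is uniform.
\end{proof}

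\begin{lemma}\label{lem:sep}
  Let $x$ and $y$ be clones in a matroid $M$, with $\{x,y\}$
  independent and coindependent. Then $x$ and $y$ are on the same side
  of each $1$-separation of $M$ and, if $M$ is connected, of each
  $2$-separation.
\end{lemma}

\begin{proof}
  Assume that $(P,Q)$ is such a separation with $x\in P$ and $y\in Q$.
  If it is a $1$-separation, then $x$ is in a circuit contained in
  $P$, so $y\in\cl(P)\cap Q$. This makes $y$ a loop, which it is not.

  Now let $M$ be connected and $(P,Q)$ be a $2$-separation. By
  symmetry, $\lambda((P-x)\cup y)=1$, so submodularity gives
  $\lambda(P-x)+\lambda(P\cup y)\leq2$. Both terms are positive, so
  $\lambda(P-x)=1=\lambda(P)$. Thus, $x$ is in exactly one of
  $\cl(P-x)$ and $\cl^*(P-x)$. By duality, we may assume that it is in
  the first. Then $y\in\cl(P-x)$ as well, and $x\notin\cl^*(P-x)$
  gives $x\in\cl(Q)$. So $\{x,y\}$ lies in $\cl(P)\cap\cl(Q)$, which
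  has rank at most $\lambda(P)=1$. This is a contradiction.
\end{proof}

By Equation (\ref{eq:corank}) and symmetry, Lemma \ref{lem:sep}
applies to any two elements of $X_e$ when $e$ is wide. This gives the
next corollary; see \cite{OSWsplit} for a related result on
$2$-polymatroids.

\begin{cor}\label{cor:sep}
  Assume that each element of $\rho$ is a point or is wide. If
  $M_\rho$ is not $3$-connected, then either it has a $1$-separation
  of the form $(X_A,X_{E-A})$, or it is connected and has a
  $2$-separation of that form.
\end{cor}

It is known that a $3$-connected ternary matroid with at least five
elements has no clones; see \cite{GOVW} for the role of clones in
representability. We need the following more detailed statement.

\begin{lemma}\label{lem:clones}
  Let $x$ and $y$ be distinct clones in a $3$-connected matroid $M$
  with $|E(M)|\geq5$, and let $L=\cl(\{x,y\})$.
  \begin{enumerate}
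  \item If $r(M)=3$, then $E(M)-L$ contains a basis of $M$, and
    $M|(T\cup\{x,y\})\cong U_{3,5}$ for each such basis $T$.
  \item $M\notin\cU$.
  \item If $M$ has rank and corank at least three, then $M/x\del y$ is
    not binary.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The matroid $M$ is simple and cosimple. A triangle that contains $x$
  or $y$ spans both, and so lies in $L$. If $r(M)=3$, then $E(M)-L$ is
  a cocircuit, so it has at least three elements, and
  $2\leq\lambda(L)=r(E(M)-L)-1$. Thus, $E(M)-L$ contains a basis. For
  each such basis $T$, the set $T\cup\{x,y\}$ contains no triangle.
  This proves (1).

  If $M$ has rank or corank two, then it is uniform and (2) is clear.
  Otherwise, by Theorem \ref{thm:rounded}, it suffices to prove (2)
  and (3) when $M$ has rank three and six elements. Then (2) follows
  from (1). Also, $|L|\leq3$, so each triangle that contains $x$
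  contains $y$. Hence $M/x\del y$ is simple, and so it is $U_{2,4}$.
\end{proof}

\begin{cor}\label{cor:allwide}
  If $|E|\geq3$ and $\lambda_\rho(A)\geq2$ for each nonempty proper
  subset $A$ of $E$, then $M_\rho$ is $3$-connected and is not in
  $\cU$.
\end{cor}

\begin{proof}
  All elements are wide, so each block has at least two elements.
  Apply Corollary \ref{cor:sep} and Lemma \ref{lem:clones}(2).
\end{proof}

\section{Translation and the reduction to $3$-connected natural
  matroids}\label{sec:translation}

For $w:E\to\mathbb{Z}_{\geq0}$, the \emph{translate} $\rho+w$ is the
polymatroid given by $(\rho+w)(A)=\rho(A)+\sum_{e\in A}w(e)$. We allow
$w=0$. It is a \emph{point-translate} of $\rho$ if $w(e)=0$ whenever
$e$ is not a point of $\rho$. Translation preserves $\sqcap$ and
$\lambda$, and it commutes with deletion and contraction.

Let $w_0(e)=\rho(E)-\rho(E-e)$. Since $\rho(A\cup e)-\rho(A)\geq w_0(e)$
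for $e\notin A$, the function $\rho-w$ is a polymatroid for each
integer-valued $w$ with $0\leq w\leq w_0$. The polymatroid
$\rho^\flat=\rho-w_0$ is the \emph{compactification} of $\rho$
\cite{JMW}, and $\rho^\flat(e)=\lambda_\rho(e)$. Thus, $\rho$ is a
translate of a matroid exactly when it has no wide elements. Also, a
two-element polymatroid with a wide element is a translate of $D_m$
for some $m\geq2$.

Translation is a standard operation; see, for instance,
\cite{BHKKL,Young2}. The next lemma extends an observation that Bonin
and Long make about certain translates of $M(K_4)$ at the end of
\cite{BL}.

\begin{lemma}\label{lem:translate}
  The matroid $M_\rho$ is a contraction of $M_{\rho+w}$. If $\cC$ is
  admissible and $w$ is zero on all wide elements, then $\rho\in\cC'$
  if and only if $\rho+w\in\cC'$, and $\rho$ is an excluded minor for
  $\cC'$ if and only if $\rho+w$ is.
\end{lemma}

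\begin{proof}
  We may assume that $w$ is the indicator function of one element $e$.
  Let $M=M_{\rho+w}$ and take $x$ in its block $X_e$. If $e\notin A$,
  then $X_A$ does not span $X_e$ in $M$, so, by symmetry, it does not
  span $x$. Therefore $r_{M/x}(X_A-x)=\rho(A)$ for all $A\subseteq E$,
  and Lemma \ref{lem:natural} gives $M/x=M_\rho$.

  Let $e$ be narrow. If $\lambda_\rho(e)=0$, then $x$ is a coloop of
  $M$ by Equation (\ref{eq:corank}). If $\lambda_\rho(e)=1$, then
  $|X_e|=\rho(e)+1\geq2$, and the same equation shows that $x$ is in a
  series pair. In both cases, $M\in\cC$ if and only if $M/x\in\cC$.
  The assertion on excluded minors follows, because $e$ is narrow in
  each minor that contains it.
\end{proof}

Lemmas \ref{lem:wide} and \ref{lem:translate} have the following
consequence.

\begin{cor}\label{cor:narrow}
  A polymatroid is binary-natural if and only if it is a translate of
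  a binary matroid. If $\cC$ is admissible, then the excluded minors
  for $\cC'$ that have no wide elements are the translates of the
  excluded minors for $\cC$.
\end{cor}

Call an excluded minor $\rho$ \emph{basic} if each of its elements is
a point or is wide, and $M_\rho$ is $3$-connected.

\begin{prop}\label{prop:basic}
  If $\cC$ is admissible, then the excluded minors for $\cC'$ are the
  point-translates of the basic excluded minors.
\end{prop}

\begin{proof}
  By Lemma \ref{lem:translate}, point-translates of excluded minors
  are excluded minors. By the same lemma, each excluded minor has the
  form $\rho+w$, where $w$ is zero on wide elements and $\rho$ is an
  excluded minor with $\rho(e)=\lambda_\rho(e)$ for all narrow $e$.
  Deleting a loop does not change the natural matroid, so $\rho$ has
  no loops. Thus, its narrow elements are points, and it remains to
  show that $M=M_\rho$ is $3$-connected.

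  Assume not, and let $(X_A,X_B)$ be a separation given by Corollary
  \ref{cor:sep}. It is not a $1$-separation, since $M|X_A$ and $M|X_B$
  are in $\cC$ and $M$ is not. So $M$ is a $2$-sum of matroids $M_A$
  and $M_B$ on $X_A\cup p$ and $X_B\cup p$. Since narrow elements are
  points, $|A|,|B|\geq2$. Fix $f\in B$. Let $\sigma=\rho_{/f}$ if
  $\sqcap(A,f)=0$, and let $\sigma=\rho_{\del(B-f)}$ otherwise. Then
  $\sigma$ is a proper minor of $\rho$ that agrees with $\rho$ on the
  subsets of $A$, and $\lambda_\sigma(A)=1$. By Lemma
  \ref{lem:natural}, $M_\sigma$ is a minor of $M$ obtained by removing
  only elements of $X_B$, and $X_A$ still has connectivity one in it.
  So $p$ is neither a loop nor a coloop in the corresponding minor of
  $M_B$, and hence $M_\sigma$ has an $M_A$-minor. Thus, $M_A\in\cC$.
  Likewise $M_B\in\cC$, which gives the contradiction $M\in\cC$.
\end{proof}

\section{The excluded minors for binary-natural
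  polymatroids}\label{sec:binary}

The following lemma is used in both this section and the next.

\begin{lemma}\label{lem:tip}
  Let $\rho$ be a polymatroid on $E$ with $|E|\geq3$. Fix $e\in E$,
  and set $F=E-e$, $\ell=\lambda_\rho(e)$, and $\kappa=\rho_{/e}$.
  Assume that $\sqcap(e,f)\geq1$ and $\sqcap(e,F-f)\leq1$ for all
  $f\in F$. Then
  \begin{equation}\label{eq:tip}
    \rho(F)=\kappa(F)+\ell\qquad\text{and}\qquad
    \rho(A)=\kappa(A)+1\quad\text{for }\emptyset\neq A\subsetneq F.
  \end{equation}
  If $|F|\geq3$, then, for all distinct $a,b\in F$, the connectivity
  of $a$ in $\kappa_{/(F-\{a,b\})}$ is at least $\ell-1$.
\end{lemma}

\begin{proof}
  Monotonicity gives $\sqcap(e,A)=1$ for
  $\emptyset\neq A\subsetneq F$. Equation (\ref{eq:tip}) follows since
  $\rho(A)=\kappa(A)+\sqcap(e,A)$. The connectivity in the last
  assertion is
  $$\kappa(F-a)+\kappa(F-b)-\kappa(F)-\kappa(F-\{a,b\}).$$
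  By Equation (\ref{eq:tip}), this exceeds the same expression in
  $\rho$ by $\ell-1$, and the expression in $\rho$ is nonnegative by
  submodularity.
\end{proof}

\begin{thm}\label{thm:binary}
  Let $\cC$ be an admissible class of binary matroids. The excluded
  minors for $\cC'$ are the translates of
  \begin{itemize}
  \item the excluded minors for $\cC$,
  \item $L_2$,
  \item $D_m$, for $m\geq2$, and
  \item $S_n$, for $n\geq3$.
  \end{itemize}
  In particular, the excluded minors for the class of binary-natural
  polymatroids are the translates of $U_{2,4}$, $L_2$, $D_m$
  $(m\geq2)$, and $S_n$ $(n\geq3)$.
\end{thm}

\begin{proof}
  By Corollary \ref{cor:narrow}, we need only consider polymatroids
  with a wide element. By Lemma \ref{lem:wide}, none of these is in
  $\cC'$. The translates of $L_2$, $D_m$, and $S_n$ have wide
  elements, so the next item shows that they are excluded minors.

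  \begin{sublemma}\label{sub:minors}
    The natural matroid of any proper minor of a translate of $L_2$,
    $D_m$, or $S_n$ is in every admissible class.
  \end{sublemma}

  Indeed, $(S_n)_{/e}=U_{n-2,n-1}$, and $(S_n)_{\del e}$ is a
  translate of $U_{1,n-1}$. The two-element minors of $L_2$ are
  translates of $U_{0,2}$ or $U_{1,2}$, and the one-element minors of
  $D_m$ are translates of $U_{0,1}$. Lemma \ref{lem:translate} now
  gives \ref{sub:minors}.

  Conversely, let $\rho$ be an excluded minor on $n$ elements with a
  wide element $e$. If $n=2$, then $\rho$ is a translate of some
  $D_m$. Assume that $n\geq3$, and use the notation of Lemma
  \ref{lem:tip}. No proper minor of $\rho$ has a wide element, so
  Equation (\ref{eq:lambda}) gives $\sqcap(e,F-f)\leq1$ and
  $\sqcap(e,f)\geq\ell-1\geq1$ for all $f\in F$. Thus, Lemma
  \ref{lem:tip} applies, and $\ell=2$. Also, $N=\kappa^\flat$ is a
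  matroid with no coloops.

  If $n=3$, then $N$ is $U_{0,2}$ or $U_{1,2}$. If $n\geq4$, then
  Lemma \ref{lem:tip} gives $N/(F-\{a,b\})\cong U_{1,2}$ for all
  distinct $a,b\in F$, so each pair is a cocircuit of $N$, and
  $N=U_{n-2,n-1}$. Now $\rho$ is given by Equation (\ref{eq:tip}) and
  $\rho(A\cup e)=\kappa(A)+\rho(e)$. It is therefore a translate of
  $L_2$ when $N=U_{0,2}$, and of $S_n$ when $N=U_{n-2,n-1}$.
\end{proof}

The $2$-polymatroids in the binary-natural list are five translates of
$U_{2,4}$, three translates of $L_2$, and the sequence
$D_2,S_3,S_4,\ldots$. This recovers the main theorem of \cite{BL},
where the first five are called $U_{2,4},B_3,B_4,A_5,A_6$ and the next
three are called $L_2,A_3,A_4$.

\section{The excluded minors for ternary-natural
  polymatroids}\label{sec:ternary}

Once $U_{2,4}$ is allowed, wide lines can occur in members of $\cC'$,
and $\cC'$ need not be closed under translation. The list is longer as
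a result.

\begin{thm}\label{thm:ternary}
  Let $\cC$ be an admissible class that contains $U_{2,4}$ but neither
  $U_{2,5}$ nor $U_{3,5}$. The excluded minors for $\cC'$ are
  \begin{enumerate}
  \item the translates of the excluded minors for $\cC$;
  \item the point-translates of $U_r(2,1,1,1)$ and $U_r(2,2,1)$, for
    $r\in\{2,3\}$;
  \item $U_2(2,2,2)$, $U_4(2,2,2)$, $U_4(3,2,2)$, and $U_5(3,3,3)$;
  \item $V$ and $C_n$, for $n\geq4$;
  \item the translates of $S_n$, for $n\geq3$; and
  \item the translates of $D_m$, for $m\geq2$, other than $D_2$
    itself, and the translates of $L_2$ in which the rank of the line
    is increased.
  \end{enumerate}
\end{thm}

For the class of ternary matroids, item (1) consists of the translates
of $U_{2,5}$, $U_{3,5}$, $F_7$, and $F_7^*$ \cite{Bixby,Seymour}.
These four matroids have $6$, $6$, $10$, and $10$ non-isomorphic
translates that are $2$-polymatroids. Item (2) has twelve
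$2$-polymatroids, item (3) has two, and $V$ is one more. So the
theorem has the following special case.

\begin{cor}
  The excluded minors for the class of ternary-natural
  $2$-polymatroids are $S_n$ for $n\geq3$, $C_n$ for $n\geq4$, and
  $47$ other $2$-polymatroids.
\end{cor}

Most of the proof of Theorem \ref{thm:ternary} concerns
$2$-polymatroids. Call a loopless $2$-polymatroid $\rho$
\emph{critical} if it has a line, $M_\rho$ is $3$-connected and has at
least five elements, and $M_\rho\del X_e$ and $M_\rho/X_e$ are in
$\cU$ for all $e\in E$. In that case $M_\rho$ is cosimple, so the
blocks are coindependent. By Lemma \ref{lem:natural}, $M_\rho^*$, with
the same blocks, is the natural matroid of a critical polymatroid,
which we call the \emph{dual} of $\rho$. We find all critical
polymatroids, starting with those that have a point.

\begin{lemma}\label{lem:mixed}
  A critical polymatroid $\rho$ with a point is $U_r(2,1,1,1)$ or
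  $U_r(2,2,1)$ for some $r\in\{2,3\}$.
\end{lemma}

\begin{proof}
  Let $M=M_\rho$. By Lemma \ref{lem:clones}(2), it suffices to show
  that $|E(M)|=5$, so assume that $|E(M)|\geq6$. Let $\{f\}$ and
  $X=\{x,y\}$ be blocks.

  Assume that $f\in\cl(X)$. The triangle $X\cup f$ is not a triad,
  since $M$ is $3$-connected, so $X$ is coindependent in the connected
  matroid $M\del f$. By Lemma \ref{lem:sep}, a $2$-separation of
  $M\del f$ would have $X$ on one side, and adding $f$ to that side
  would give a $2$-separation of $M$. So $M\del f$ is $3$-connected.
  As $M\del f\in\cU$, this contradicts Lemma \ref{lem:clones}(2).
  Thus, $f\notin\cl(X)$ and, dually, $f\notin\cl^*(X)$.

  By Lemma \ref{lem:bixby} and duality, we may assume that $\si(M/f)$
  is $3$-connected. We can take it to contain $x$ and $y$. It is in
  $\cU$, so it has at most four elements by Lemma
  \ref{lem:clones}(2), and so it has rank two. Thus, $r(M)=3$.

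  Let $T$ be any basis that avoids $\cl(X)$. By Lemma
  \ref{lem:clones}(1), such bases exist and $M|(T\cup X)\notin\cU$, so
  each block other than $X$ meets $T$. Since $|E(M)|\geq6$, some such
  block $Y$ has two elements. They are clones, so both avoid $\cl(X)$,
  and we may choose $T$ to contain $Y$. Then $T=Y\cup f$, so the only
  blocks are $X$, $Y$, and $\{f\}$. This contradicts $|E(M)|\geq6$.
\end{proof}

If a critical polymatroid has no points, then it has at least three
elements, and $\lambda_\rho(A)\geq2$ for each nonempty proper subset
$A$. In particular, $\rho(E-e)=\rho(E)$ for all $e$. To treat this
case we use compression, which was defined in \cite{OSWwheels} and
applied to excluded minors in \cite{BL}. For a line $e$ with
$X_e=\{e_1,e_2\}$, the \emph{compression} $\rho_{\downarrow e}$ is the
polymatroid on $E-e$ given by
\begin{equation}\label{eq:compress}
  \rho_{\downarrow e}(A)=r_{M_\rho/e_1\del e_2}(X_A)
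  =\min\{\rho(A),\rho(A\cup e)-1\}.
\end{equation}
The next lemma is akin to the removal of a pair of clones from a
totally free matroid in \cite{GOVW}.

\begin{lemma}\label{lem:compress}
  If $\rho$ is critical, has no points, and has at least four
  elements, then each compression $\rho_{\downarrow e}$ is critical
  and has no points.
\end{lemma}

\begin{proof}
  Let $(A,B)$ be a partition of $E-e$ into nonempty sets, labeled so
  that $|A|\geq2$. Assume that $\lambda_{\rho_{/e}}(A)=0$. Then
  $\rho(P\cup B\cup e)-\rho(P\cup e)$ is the same for all
  $P\subseteq A$. Taking $P=A-Q$ and $P=A$ gives
  $\lambda_{\rho_{\del B}}(Q)=\lambda_\rho(Q)\geq2$ for each nonempty
  $Q\subseteq A$. Corollary \ref{cor:allwide} then gives the
  contradiction $M_\rho\del X_B\notin\cU$. Thus,
  $\lambda_{\rho_{/e}}(A)\geq1$ and, dually,
  $\lambda_{\rho_{\del e}}(A)\geq1$.

  Let $\tau=\rho_{\downarrow e}$. Since $\tau(E-e)=\rho(E)-1$,
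  Equation (\ref{eq:compress}) gives
  $$\lambda_\tau(A)=\min\{\lambda_{\rho_{\del e}}(A)+1,\
  \lambda_\rho(A),\ \lambda_\rho(B),\
  \lambda_{\rho_{/e}}(A)+1\}\geq2.$$
  So all elements of $\tau$ are lines, $M_\tau=M_\rho/e_1\del e_2$ by
  Lemma \ref{lem:natural}, and $M_\tau$ is $3$-connected by Corollary
  \ref{cor:allwide}. For $f\neq e$, the matroids $M_\tau\del X_f$ and
  $M_\tau/X_f$ are minors of $M_\rho\del X_f$ and $M_\rho/X_f$, so
  they are in $\cU$.
\end{proof}

The outcomes $S_n$, $C_n$, and $V$ below, and the uncrossing that
leads to them, parallel the analysis of spike-like, swirl-like, and
V\'amos-like flowers in \cite{OSWflowers}.

\begin{prop}\label{prop:lines}
  A critical polymatroid $\rho$ with no points is $U_2(2,2,2)$,
  $U_4(2,2,2)$, $V$, $S_n$ for some $n\geq3$, or $C_n$ for some
  $n\geq4$.
\end{prop}

\begin{proof}
  Let $n=|E|$. If $n=3$, then each pair has rank $\rho(E)$, so
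  $\rho=U_r(2,2,2)$ with $r\in\{2,3,4\}$; note that $U_3(2,2,2)=S_3$.
  Now assume that $n\geq4$.

  Set $h(A)=\rho(A)-|A|$, which is submodular. For $Z\subseteq E$ with
  $|Z|\geq3$, let $\rho_Z$ be the result of compressing all elements
  of $E-Z$. By Lemma \ref{lem:compress}, $\rho_Z$ is critical and has
  no points. Iterating Equation (\ref{eq:compress}) gives
  \begin{equation}\label{eq:hZ}
    \rho_Z(Y)-|Y|=\min\{h(A):A\subseteq E,\ A\cap Z=Y\}
    \qquad\text{for }Y\subseteq Z.
  \end{equation}

  \begin{sublemma}\label{sub:interior}
    We have $h(E)=0$, and $h(A)\geq1$ for each nonempty proper subset
    $A$ of $E$.
  \end{sublemma}

  Each compression lowers both the rank and the number of elements by
  one. So $h(E)\in\{-1,0,1\}$ by the case $n=3$, and it suffices to
  prove that $h(E)=0$ when $n=4$. No two lines are parallel, since
  compressing one would make the other a point. So if $\rho(E)=3$,
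  then $\rho_{\del e}=U_3(2,2,2)$, whose natural matroid $U_{3,6}$ is
  not in $\cU$. Thus, $\rho(E)\neq3$ and, dually, $\rho(E)\neq5$. This
  proves the first assertion. It follows that $\rho_Z=S_3$ whenever
  $|Z|=3$. For the second assertion, apply Equation (\ref{eq:hZ}) to a
  $3$-set $Z$ that meets both $A$ and $E-A$.

  \begin{sublemma}\label{sub:four}
    If $n=4$, then no line is skew to two others, and $\rho$ is $S_4$,
    $V$, or $C_4$.
  \end{sublemma}

  Triples have rank $4$, and pairs have rank $3$ or $4$. If $a$ were
  skew to both $b$ and $c$, then the restriction of $\rho$ to
  $\{a,b,c\}$ would be $U_4(2,2,2)$ or a translate of $U_3(1,2,2)$,
  according to whether $b$ and $c$ are skew. By Lemma
  \ref{lem:translate}, neither is in $\cU'$. So the skew pairs are
  disjoint, and having zero, one, or two of them gives $S_4$, $V$, or
  $C_4$. This proves \ref{sub:four}.

  \smallskip
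  Now let $n\geq5$ and $\cF=\{A\subseteq E:h(A)=1\}$. This family
  contains all singletons and their complements. By submodularity,
  \ref{sub:interior}, and Equation (\ref{eq:hZ}),
  \begin{itemize}
  \item[(a)] if $A,B\in\cF$ with $A\cap B\neq\emptyset$ and
    $A\cup B\neq E$, then $A\cap B$ and $A\cup B$ are in $\cF$, and
  \item[(b)] for distinct $a,b,c,d$, the lines $a$ and $b$ are
    coplanar in $\rho_{\{a,b,c,d\}}$ if and only if some member of
    $\cF$ contains $a$ and $b$ and avoids $c$ and $d$.
  \end{itemize}
  Let $G$ be the graph on $E$ whose edges are the pairs in $\cF$, and
  let $G^*$ be the graph whose edges are the pairs whose complements
  are in $\cF$. Passing to the dual replaces $h(A)$ by $h(E-A)$, so it
  interchanges $G$ and $G^*$.

  \begin{sublemma}\label{sub:degree}
    Each vertex has degree at least two in $G$ and in $G^*$.
  \end{sublemma}

  Fix distinct $a,d\in E$. Let $A$ be minimal among the members of
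  $\cF$ that properly contain $\{a\}$ and avoid $d$; one such member
  is $E-d$. Assume that $A-a$ has distinct elements $b$ and $c$. By
  \ref{sub:four}, we may assume that $a$ and $b$ are coplanar in
  $\rho_{\{a,b,c,d\}}$. Intersecting $A$ with the set given by (b)
  contradicts minimality, by (a). So $|A|=2$, and $a$ has a neighbor
  in $G$ other than $d$. Since $d$ is arbitrary, the claim holds for
  $G$, and hence, by duality, for $G^*$.

  \begin{sublemma}\label{sub:five}
    If $n=5$, then $\rho$ is $S_5$ or $C_5$.
  \end{sublemma}

  On pairs and triples, $h$ takes only the values $1$ and $2$, so $G$
  and $G^*$ determine $\rho$. Property (a) gives this rule: if two
  edges of one of the graphs share a vertex, then the two vertices
  that they miss are adjacent in the other graph. If both graphs are
  $2$-regular, then they are $5$-cycles, the rule makes them equal,
  and $\rho=C_5$.

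  Otherwise, we claim that some vertex has degree four in one of the
  graphs. By duality, it suffices to treat the case in which a vertex
  $a$ has exactly three neighbors $b,c,d$ in $G$. By \ref{sub:degree},
  the fifth vertex $e$ is adjacent in $G$ to two of these, say $b$ and
  $c$. Applying the rule at each vertex of the cycle $a,b,e,c$ shows
  that $d$ has degree four in $G^*$, as claimed.

  So, by duality, we may assume that some vertex $v$ has degree four
  in $G$. By the rule, $G^*-v$ is complete. By \ref{sub:degree}, $v$
  has two neighbors $u$ and $u'$ in $G^*$, and they have degree four
  in $G^*$. So $G-u$ and $G-u'$ are complete, and the three vertices
  other than $u$ and $u'$ have degree four in $G$. Each pair misses
  one of these three, so $G^*$ is complete, and then so is $G$. Thus,
  $\rho=S_5$, which proves \ref{sub:five}.

  \smallskip
  All compressions of $S_5$ are isomorphic to $S_4$, and all those of
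  $C_5$ to $C_4$. Any two $4$-subsets of $E$ are joined by a sequence
  of $4$-subsets in which consecutive terms lie in a common $5$-set.
  So, by \ref{sub:five}, one of the next two items applies.

  \begin{sublemma}
    If $\rho_Z\cong S_4$ for all $4$-sets $Z$, then $\rho=S_n$.
  \end{sublemma}

  Let $2\leq|A|\leq n-2$, and fix $a\in A$ and $d\notin A$. For
  $b\in A-a$ and $c\in E-(A\cup d)$, use (b) to choose $F_{bc}\in\cF$
  that contains $a$ and $b$ and avoids $c$ and $d$. Then
  $A=\bigcup_b\bigcap_cF_{bc}$, which is in $\cF$ by (a). So
  $\rho=S_n$.

  \begin{sublemma}
    If $\rho_Z\cong C_4$ for all $4$-sets $Z$, then $\rho=C_n$.
  \end{sublemma}

  No line of $C_4$ is coplanar with the other three, so $G$ is
  $2$-regular by (b) and \ref{sub:degree}. By (a), the vertex set of a
  path in $G$ is in $\cF$ unless it is $E$. If $a,b,c$ were on one
  cycle of $G$ and $d$ on another, then, by (b), the lines $a,b,c$
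  would be pairwise coplanar in $\rho_{\{a,b,c,d\}}$, which does not
  happen in $C_4$. Thus, $G$ is an $n$-cycle.

  Let $A$ be a nonempty proper subset of $E$ that has $t$ maximal arcs
  in $G$. We show by induction that $h(A)=t$. This holds for $t=1$, so
  $h(A)\leq t$ by submodularity. If $t=2$, take $a,b,c,d$ in cyclic
  order with $a,c\in A$ and $b,d\notin A$. The four consecutive pairs
  are coplanar in $\rho_{\{a,b,c,d\}}$, so $a$ and $c$ are not, and
  (b) gives $h(A)\geq2$. If $t\geq3$, let $J$ be the arc formed by two
  consecutive maximal arcs of $A$ and the gap between them. Then
  $$h(A)\geq h(A\cup J)+h(A\cap J)-h(J)=(t-1)+2-1=t.$$
  Thus, $\rho=C_n$, and the proof is complete.
\end{proof}

We next treat elements of connectivity greater than two.

\begin{lemma}\label{lem:three}
  Assume that all proper minors of $\rho$ are in $\cU'$, that
  $|E|\geq3$, and that $\lambda_\rho(e)\geq3$ for some $e\in E$. Then
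  $\rho$ is $U_4(3,2,2)$ or $U_5(3,3,3)$.
\end{lemma}

\begin{proof}
  We use the notation of Lemma \ref{lem:tip}. By Lemma \ref{lem:wide},
  wide elements of proper minors are lines. Since $\rho(e)\geq3$, the
  element $e$ is narrow in each deletion $\rho_{\del f}$ with
  $f\in F$, so $\sqcap(e,F-f)\leq1$. By monotonicity,
  $\sqcap(e,f)\leq1$ for all $f\in F$. So $e$ is wide in $\rho_{/f}$
  by Equation (\ref{eq:lambda}), and hence $\rho(e)-\sqcap(e,f)=2$.
  Therefore $\sqcap(e,f)=1$ and $\rho(e)=\ell=3$.

  If $|F|\geq3$, then, since connectivity does not increase in minors,
  Lemma \ref{lem:tip} gives $\lambda_\kappa(A)\geq2$ for each nonempty
  proper subset $A$ of $F$. This contradicts Corollary
  \ref{cor:allwide}. So $F$ is a pair $\{a,b\}$, and
  $\rho(F)=\rho(E)$ since $\ell=\rho(e)$. In the two-element
  polymatroid $\rho_{/b}$, the element $e$ is wide, so $a$ is also
  wide, and so $a$ is a line. The same holds with $a$ and $b$
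  switched. Thus, for some $t$, we have $\rho(a)=\rho(b)=t$, and each
  set of two or three elements has rank $t+2$. Now $\sqcap(a,b)=t-2$,
  so $t\geq2$. If $t\geq4$, then $a$ would be wide in $\rho_{\del e}$
  without being a line. So $\rho=U_{t+2}(3,t,t)$ with $t\in\{2,3\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
  Note that $\cC\subseteq\cU$ and that $\cC$ contains every matroid
  with at most four elements. We first check that the listed
  polymatroids are excluded minors. Corollary \ref{cor:narrow} covers
  item (1).

  Each polymatroid $U_r(a_1,\ldots,a_n)$ named in items (2) and (3)
  has a uniform natural matroid that is not in $\cU$. The natural
  matroid of each of its single-element deletions and contractions is
  either $U_{2,4}$ or a uniform matroid of rank or corank at most one.
  With Lemma \ref{lem:translate}, this covers items (2) and (3).

  The polymatroids in items (4) and (5) are not in $\cU'$ by Corollary
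  \ref{cor:allwide}, and those in item (6) are not in $\cU'$ by Lemma
  \ref{lem:wide}. So \ref{sub:minors} covers items (5) and (6).

  Assume that a proper minor $\sigma$ of $C_n$ is an excluded minor.
  When the elements of $(C_n)_{\del e}$ or $(C_n)_{/e}$ are ordered
  along the path that remains, each initial segment has connectivity
  at most one. The same therefore holds in $\sigma$, and in the basic
  excluded minor $\sigma_0$ of which $\sigma$ is a point-translate. As
  $M_{\sigma_0}$ is $3$-connected, $\sigma_0$ has at most three
  elements. The first and last are narrow, and so are points. Hence
  $M_{\sigma_0}$ has at most four elements and is in $\cC$, a
  contradiction. Thus, $C_n$ is an excluded minor. If $e$ is in the
  skew pair of $V$, then $V_{\del e}\cong(S_4)_{\del e}$ and
  $V_{/e}\cong(C_4)_{/e}$. Otherwise, $V_{\del e}\cong(C_4)_{\del e}$
  and $V_{/e}\cong(S_4)_{/e}$. So $V$ is also an excluded minor.

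  We now show that the list is complete. By Proposition
  \ref{prop:basic} and Corollary \ref{cor:narrow}, it suffices to show
  that if $\rho$ is a basic excluded minor with a wide element, then
  all point-translates of $\rho$ are listed. The only translates of
  $D_m$ and $L_2$ that are missing from item (6) are $D_2$ and the
  point-translates of $L_2$, all of which are in $\cC'$. Also, item
  (6) is closed under translation. So we may assume that $\rho$ is not
  a translate of any $D_m$ or of $L_2$; in particular, $|E|\geq3$. By
  Lemma \ref{lem:three}, we may also assume that
  $\lambda_\rho(e)\leq2$ for all $e\in E$.

  Let $\tau=\rho^\flat$. The points of $\rho$ have connectivity one,
  so they are points of $\tau$, and the other elements of $\tau$ are
  wide lines. Since $\lambda_\tau=\lambda_\rho$, a separation of
  $M_\tau$ as in Corollary \ref{cor:sep} would give one of $M_\rho$.
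  So $M_\tau$ is $3$-connected. It has a $U_{2,4}$-minor by Lemma
  \ref{lem:wide}, and $\tau$ is neither $D_2$ nor $L_2$, so $M_\tau$
  has at least five elements. By the first assertion of Lemma
  \ref{lem:translate}, all proper minors of $\tau$ are in $\cC'$. Each
  block of $M_\tau$ has at most two elements, so $M_\tau/X_e$ differs
  from $M_{\tau_{/e}}$ only by loops and parallel elements. Thus,
  $\tau$ is critical, and it is one of the polymatroids in Lemma
  \ref{lem:mixed} and Proposition \ref{prop:lines}. If $\rho=\tau$,
  then we are done.

  Otherwise, $\rho(e)\geq3$ for some line $e$ of $\tau$. No proper
  minor of $\rho$ has a wide element of rank at least three. So
  Equation (\ref{eq:lambda}) shows that, in $\tau$,
  \begin{itemize}
  \item[(i)] no proper subset of $E-e$ spans $e$, and
  \item[(ii)] no element is skew to $e$.
  \end{itemize}
  Condition (i) fails for every line of $U_2(2,1,1,1)$, $U_2(2,2,1)$,
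  and $U_2(2,2,2)$. Condition (ii) fails for every line of
  $U_3(2,1,1,1)$, $U_3(2,2,1)$, $U_4(2,2,2)$, and $C_n$. In $V$, two
  lines are skew and together span each of the other two, so each line
  fails (i) or (ii). Thus, $\tau=S_n$, and all translates of $\rho$
  are in item (5).
\end{proof}

\section{Excluding $3$-connected binary matroids}\label{sec:exbinary}

Bonin and Long \cite{BL} showed that if $\cC$ is the class of matroids
with no $M(K_4)$-minor, then the excluded minors for $\cC'_2$ are
eleven translates of $M(K_4)$. We show that the analogous statement
holds, with no bound on ranks, whenever the excluded matroids are
binary and $3$-connected. The members of $\cC$ need not be
representable.

\begin{thm}\label{thm:exbinary}
  Let $\cC$ be an admissible class all of whose excluded minors are
  binary. The excluded minors for $\cC'$ are the translates of the
  excluded minors for $\cC$.
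\end{thm}

\begin{proof}
  By Corollary \ref{cor:narrow} and Proposition \ref{prop:basic}, it
  suffices to rule out a basic excluded minor $\rho$ with a wide
  element. For such a $\rho$, the matroid $M=M_\rho$ is $3$-connected
  and, by Lemma \ref{lem:wide}, not binary. Among the $3$-connected
  binary minors of $M$ that are not in $\cC$, choose $N$ with the most
  elements. Since $N$ is binary, $3$-connected, and has at least four
  elements, its rank and corank are at least three. By Lemma
  \ref{lem:clones}(2), it has no clones. By the choice of $N$, Theorem
  \ref{thm:splitter} applies. So, after replacing $N$ by an isomorphic
  minor, we have a $3$-connected minor $M_1$ of $M$ and an element $x$
  for which $N$ is $M_1\del x$ or $M_1/x$. Let $X_e$ be the block that
  contains $x$.

  \begin{sublemma}\label{sub:block}
    The matroid $N$ is a minor of $M\del X_e$ or of $M/X_e$.
  \end{sublemma}

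  The only property of $X_e$ that we use for this is that its elements
  are clones, so, by duality, we may assume that $N=M_1\del x$. If
  some $y\in X_e$ were in $E(N)$, then $M_1/y\del x$ would be binary,
  contrary to Lemma \ref{lem:clones}(3). Thus, $X_e\cap E(M_1)=\{x\}$.
  Write $M_1=M/I\del J$, and set $Y=I\cap X_e$ and
  $M_2=M/(I-Y)\del J$.

  Take $y\in Y$ and let $M_3=M_2/(Y-y)$, so $M_3/y=M_1$. Since
  $M_3/y\del x$ is binary, $M_3$ is not $3$-connected by Lemma
  \ref{lem:clones}(3). As $M_3/y$ is $3$-connected, $y$ is a loop of
  $M_3$, a coloop of $M_3$, or in a series pair $\{y,z\}$ of $M_3$.
  Now $x$ is a clone of $y$, and $M_1$ has no loops, coloops, or
  series pairs. So the last option holds, with $z=x$. Thus, $\{x,y\}$
  is a cocircuit of $M_3$, and hence of $M_2$. It follows that all
  elements of $Y$ are coloops of $M_2\del x$, so
  $N=M_2\del x/Y=M_2\del(Y\cup x)$. This is a minor of $M\del X_e$,
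  which proves \ref{sub:block}.

  \smallskip
  Since $M\del X_e\in\cC$, the matroid $N$ is a minor of $M'=M/X_e$.
  Write $N=(M'/K)|E(N)$ with $K$ independent in $M'$. For $f\neq e$,
  the block $X_f$ has at most one element in $N$, and $N$ has no
  loops. So $X_f\cap(K\cup E(N))$ is independent in $M'$, and
  therefore has at most $\rho_{/e}(f)$ elements. By Lemma
  \ref{lem:natural}, $M'|(K\cup E(N))$ is a restriction of
  $M_{\rho_{/e}}$. Hence $M_{\rho_{/e}}$ has an $N$-minor, contrary to
  $\rho_{/e}\in\cC'$.
\end{proof}

\begin{cor}
  Let $N$ be a $3$-connected binary matroid with at least four
  elements. The natural matroid of a polymatroid $\rho$ has an
  $N$-minor if and only if $\rho$ has a minor that is isomorphic to a
  translate of $N$. Thus, the class of $k$-polymatroids whose natural
  matroids have no $N$-minor has at most $k^{|E(N)|}$ excluded minors.
\end{cor}

\end{document}
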